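\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{openproblem}[theorem]{OPEN PROBLEM}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\head}[1]{\par\medskip\noindent{\it #1\ }}

\title{Dead Ends and Two-Step Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Warshall \cite{war2} proved that the integer Heisenberg group has dead ends
of unbounded depth for every finite generating set. We determine all
finitely generated nilpotent groups of class two with this property. The
free ones have it and the higher Heisenberg groups do not. Whenever it holds,
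the largest depth in the ball of radius $n$ is of exact order $\sqrt n$.
\end{abstract}

\noindent{\small AMS Subject Classification (2020): Primary 20F65,
Secondary 20F18, 53C17}

\section{Introduction}

\begin{definition}
Let $\Ga$ be an infinite group with a finite symmetric generating set $S$ and
word length $l_S$. The \emph{depth} of $g\in\Ga$ is
$$\min\{\,l_S(h)\mid h\in\Ga,\ l_S(gh)>l_S(g)\,\},$$
and $g$ is a \emph{dead end} if its depth exceeds $1$. We write $D_S(n)$ for
the largest depth of an element of length at most $n$.
\end{definition}

Thus $D_S$ is bounded if and only if one can move away from the identity at a
definite speed, wherever one starts.

For some groups this is possible for every $S$. Bogopolski \cite{bog} proved
it for hyperbolic groups, and it also holds for virtually abelian groups
(\cite{lehnert},\cite{war1}). Cleary and Taback \cite{ct} found dead ends of
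unbounded depth in lamplighter groups. Riley and Warshall \cite{rw} then
showed that boundedness of $D_S$ can depend on $S$.

So it is a much stronger statement that $D_S$ is unbounded for \emph{every}
$S$. Warshall \cite{war2} proved this for the three-dimensional integer
Heisenberg group. This leaves the problem of deciding which nilpotent groups
behave in the same way. As far as we know, it has been open already in class
two, even for the free groups of this class and for the higher Heisenberg
groups. In the latter, Bagnoud and Bodart \cite{bb} found dead ends of
unbounded depth for particular generating sets.

We solve the problem for all groups of class two. The Malcev Lie algebra of
such a group is $\g=V\oplus Z$ with $Z=[V,V]$ central, and the answer
(Theorem \ref{main}) is:
\begin{quote}
$D_S$ is unbounded for every $S$ if and only if $[W,W]\neq Z$ for every
hyperplane $W\subset V$. In this case $D_S(n)$ is of order $\sqrt n$ for
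every $S$.
\end{quote}
If the condition fails and $Z\ne0$, then both behaviours occur. For example,
the higher Heisenberg groups have generating sets of bounded depth, and so
does the product of two copies of Warshall's group. Groups of class three or
more are not treated here.

The proof depends on the shortest loops in $V$ that represent a given element
of $Z$. If such loops span $V$ for a set of positive measure in $Z$, then
Sard's theorem gives a smooth upper bound for the distance. A symmetry removes
its horizontal linear term, and deep dead ends result (section \ref{secloops}).

For the converse we keep the loops inside a hyperplane $W$ by putting a crease
in the unit ball along $W$ and making the transverse direction expensive. This
alone may fail: if a shortest loop spans only a small part of $W$, the
transverse direction can be worth using at any price. Therefore we first
construct a norm on $W$ for which every shortest curve either is straight or
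spans $W$ (sections \ref{secgeneric} and \ref{seccrease}).

\section{Words with real exponents}

From now on $\Ga$ is an infinite, finitely generated nilpotent group of class
at most two, and generating sets are finite and symmetric. The letter $C$
denotes constants that may change from line to line.

We use the following facts of Malcev theory (\cite{raghu}, Chapter II). The
torsion subgroup of $\Ga$ is finite, and the quotient $\bar\Ga$ is a cocompact
lattice in a simply connected nilpotent Lie group. We identify this group with
its Lie algebra $\g$, so that the product is
$$x*y=x+y+\tfrac12[x,y].$$
The image of $g\in\Ga$ is denoted by $\bar g$. The group $\bar\Ga$ meets
$Z:=[\g,\g]$ in a lattice of $Z$. Its rational span is a rational form of $\g$,
and every rational vector has a positive integer multiple in $\bar\Ga$.

Choose a rational complement $V$ of $Z$ and write $x=x_V+x_Z$. We fix a
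Euclidean norm $|\cdot|$ on $\g$ and put
$\delta_\lambda x:=\lambda x_V+\lambda^2x_Z$.

Let $A=-A\subset\g$ be a finite set whose projection $A_V$ spans $V$. A
\emph{real word} over $A$ consists of letters $a_1,\dots,a_k\in A$ and
exponents $t_1,\dots,t_k\ge0$. Its \emph{length} is $\sum t_i$ and its
\emph{value} is
\begin{equation}\label{value}
(t_1a_1)*\dots*(t_ka_k)=\sum_i t_ia_i+\frac12\sum_{i<j}t_it_j[a_i,a_j].
\end{equation}
Let $d_A(x)$ be the infimum of the lengths of the words with value $x$. A word
attaining it is \emph{optimal}. Clearly $d_A(-x)=d_A(x)$ and
$d_A(x*y)\le d_A(x)+d_A(y)$.

If we halve the exponents of a word and then append the same word in reverse
order, we get a \emph{palindrome} of length $\sum t_i$ and value
$\sum t_ia_i$. The commutator of $ta$ and $tb$ has length $4t$ and value
$t^2[a,b]$. Together with (\ref{value}) this shows
\begin{equation}\label{box}
\begin{gathered}
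d_A(x)\le C\big(|x_V|+\sqrt{|x|}\big),\\
|x_V|\le Cd_A(x),\qquad |x_Z|\le C\big(d_A(x)+d_A(x)^2\big).
\end{gathered}
\end{equation}
In particular $d_A$ is continuous. The next theorem is due to Stoll. We include
a proof because it is short.

\begin{theorem}[Stoll, \cite{stoll}]\label{stoll}\leavevmode
\begin{enumerate}
\item Every $x\in\g$ is the value of an optimal word with at most
$k_0:=\#A\cdot(\dim\g+1)$ letters.
\item For every generating set $S$ of $\Ga$, the difference
$l_S(g)-d_{\bar S}(\bar g)$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Fix $a\in A$. As $[a,a]=0$, the value of a word is an affine function of the
exponents attached to the occurrences of $a$. If more than $\dim\g+1$ of these
are positive, we can move them along a line, keeping the value and their sum
fixed, until one vanishes. Treating the letters in turn, we reduce every word
to at most $k_0$ letters. The infimum is now attained by compactness.

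2. The inequality $d_{\bar S}(\bar g)\le l_S(g)$ is clear. Take an optimal word
for $\bar g$ with $k\le k_0$, and set $n_i:=\lfloor t_i\rfloor$ and
$m_{ij}:=\lfloor(t_i-n_i)n_j\rfloor\le n_j$. Moving the factors
$(t_i-n_i)a_i$ to the right gives
$$\bar g=(n_1a_1)*\dots*(n_ka_k)*\Big(\sum_{i<j}m_{ij}[a_i,a_j]\Big)*h,$$
where $h$ lies in a bounded subset of $\bar\Ga$. The term $m_{ij}[a_i,a_j]$ is
produced by placing $a_i$ and its inverse around the first $m_{ij}$ letters of
the $j$-th block. These pairs can be nested, and they need at most $k_0^2$
letters in all. The element $h$ and the torsion subgroup cost a bounded number
of further letters.
\end{proof}

By part 1, the function $d_A$ is semialgebraic. A semialgebraic function on a
vector space is differentiable outside a set of measure zero (\cite{bcr}). We
will apply this to $d_A$ and to its restriction to $Z$.

Now let $\|\cdot\|$ be a norm on $V$. By a \emph{curve} we mean a Lipschitz map
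$\ga\colon[0,\ell]\to V$ with $\ga(0)=0$. Its value is
$\ga(\ell)+\frac12\int[\ga,\dot\ga]\,dt$. Let $d(x)$ be the infimum of the
$\|\cdot\|$-lengths of the curves with value $x$, and call a curve attaining it
\emph{minimal}. Note that $d(\delta_\lambda x)=\lambda d(x)$ for $\lambda>0$.
We call the norm \emph{rational} if its unit ball is a polytope with rational
vertices.

\begin{lemma}\label{realize}
Let $B$ be the unit ball of $\|\cdot\|$.
\begin{enumerate}
\item If $A\subset V$ has convex hull $B$, then $d_A=d$.
\item If the norm is rational, there are $m>0$ and a generating set $S$ such
that $\bar S_V$ has convex hull $mB$ and $l_S(g)-d(\bar g)/m$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Words are polygonal curves, so $d\le d_A$. Palindromes show that
$d_A(v)\le\|v\|$ for $v\in V$. Inscribing polygons in a curve and using the
continuity of $d_A$, we get $d_A\le d$.

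2. Let $S_0$ be any generating set. Choose $m$ such that the vertex set $A$ of
$mB$ lies in $\bar\Ga$ and $(\bar S_0)_V\subset\frac m2B$. Let $S$ be the union
of $S_0$ and a symmetric set of preimages of $A$. Then
$d_{\bar S}\le d_A=d/m$.

Take an optimal word over $\bar S$ with value $x$, and let $b$ be the total
exponent of its letters from $\bar S_0$. Replace these letters by their
$V$-components. The resulting polygon has length at most
$m(d_{\bar S}(x)-b/2)$, and its value differs from $x$ by a central element of
size $O(b)$. Hence
$$d(x)/m\le d_{\bar S}(x)-b/2+C\sqrt b\le d_{\bar S}(x)+C.$$
Now apply Theorem \ref{stoll}.
\end{proof}

\head{Remark.} Here a linear saving outweighs the square-root cost of a central
error. Ammann (\cite{ammann}, Theorem 2.1) uses this comparison, together with
the conservation of the central momentum, to show that minimal geodesics in
nilpotent Lie groups are horizontal. We will need the conservation law in
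section \ref{seccrease}.

\section{Spanning loops}\label{secloops}

In this section $S$ is an arbitrary generating set. We begin with the upper
bound for the depth.

\begin{proposition}\label{upper}
$D_S(n)\le C\sqrt n$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $\kappa\ge1$ be a large number. The constants $C$ in this proof do not
depend on it. Since $\Ga$ is infinite, every element has finite depth, so we
may assume $n:=l_S(g)\ge\kappa$. Put $\lambda:=1+\kappa/n$ and
$x:=\delta_\lambda\bar g$. Then
$$\bar g^{-1}*x=(\lambda-1)\bar g_V+(\lambda^2-1)\bar g_Z .$$
By (\ref{box}), Theorem \ref{stoll} and cocompactness, there is an $h\in\Ga$
with $l_S(h)\le C\sqrt{\kappa n}$ and
$d_{\bar S}\big((\bar g*\bar h)^{-1}*x\big)\le C$.

Suppose that $l_S(gh)\le n$. Then $x$ is the value of a real word of length at
most $n+C$. Divide its exponents $t_i$ by $\lambda$. The new word has length at
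most $n-\kappa/2+C$ and value
$$\bar g+(\lambda^{-1}-\lambda^{-2})\sum t_i(a_i)_Z .$$
The last term is central and of size at most $C\kappa$. So
$n\le n-\kappa/2+C\sqrt\kappa$, which is false for large $\kappa$.
\end{proof}

\begin{proposition}\label{lower}
Suppose $Z\neq0$. Consider those $z\in Z$ that are the value of an optimal word
over $\bar S_V$ whose exponents are positive and whose letters span $V$. If
they form a set of positive measure, then $D_S(n)\ge c\sqrt n$ for some $c>0$
and all $n\ge1$.
\end{proposition}

\begin{proof}
Write $d_0:=d_{\bar S_V}$. For letters $a_1,\dots,a_k\in\bar S$ define
$$\Phi(t,\mu):=\sum t_i(a_i)_V+\mu\sum t_i(a_i)_Z
 +\frac12\sum_{i<j}t_it_j[a_i,a_j].$$
The map $\Phi(\cdot,0)$ sends the linear space $\{\sum t_i(a_i)_V=0\}$ to $Z$.
There are only countably many sequences of letters. So by Sard's theorem almost
every $z$ is a regular value of all these restricted maps.

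Choose such a $z\ne0$ in the given set, at which $d_0|_Z$ is differentiable.
Put $\rho:=d_0(z)>0$. Take a spanning optimal word for $z$, with exponents
$t^0$, and lift its letters to $a_i\in\bar S$. The $V$-component of
$\Phi(\cdot,0)$ is a linear surjection, and $z$ is a regular value on its
kernel. Hence $\Phi(\cdot,0)\colon\R^k\to\g$ is a submersion at $t^0$.

By the implicit function theorem there are smooth positive functions
$t_i(v,y,\mu)$, defined near $0\in V\times Z\times\R$, with $t(0)=t^0$ and
$$\Phi\big(t(v,y,\mu),\mu\big)=v+z+y .$$
Put $f:=\sum t_i$, so that $f(0)=\rho$. For large $n$ consider two words: one
with letters $a_i$ and exponents $nt_i(v,y,1/n)$, the other with letters $-a_i$
and exponents $nt_i(-v,y,-1/n)$. By (\ref{value}) both have the value
$nv+n^2(z+y)$. Averaging their lengths cancels the terms linear in $v$:
\begin{equation}\label{even}
\begin{aligned}
d_{\bar S}\big(nv+n^2(z+y)\big)
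 &\le\tfrac n2\big(f(v,y,1/n)+f(-v,y,-1/n)\big)\\
 &\le n\rho+Cn\big(|y|+|v|^2+n^{-2}\big).
\end{aligned}
\end{equation}

Choose $g_n\in\Ga$ with $\bar g_n\in Z$ and $|\bar g_n-n^2z|\le C$. If
$l_S(h)\le\sqrt n$, then $\bar g_n*\bar h=\bar g_n+\bar h$ has the form
$nv+n^2(z+y)$ with $|v|\le Cn^{-1/2}$ and $|y|\le C/n$. So (\ref{even}) and
Theorem \ref{stoll} give\begin{equation}\label{plateau}
l_S(g_nh)\le n\rho+C_1\qquad\mbox{whenever } l_S(h)\le\sqrt n .
\end{equation}

On the other hand, project the letters of a shortest word for $g_n$ to $V$.
This changes its value by a central element of size $O(n)$, so the new value is
$n^2(z+y)$ with $|y|\le C/n$. As $d_0|_Z$ is differentiable at $z$, we obtain,
after enlarging $C_1$,
$$l_S(g_n)\ge n\,d_0(z+y)\ge n\rho-C_1 .$$

Fix an integer $M>2C_1$, and suppose that all elements of length at most
$n\rho+C_1$ have depth at most $\sqrt n/M$. Starting at $g_n$, we can then
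increase the length $M$ times in succession while staying within distance
$\sqrt n$ of $g_n$. This contradicts (\ref{plateau}). Therefore
$D_S(\lfloor n\rho+C_1\rfloor)>\sqrt n/M$ for all large $n$, and the claim
follows because $D_S$ is nondecreasing.
\end{proof}

\section{Generic norms}\label{secgeneric}

The shortest loops for a Euclidean norm may well be planar circles. We now show
that a small perturbation of the norm excludes this.

\begin{lemma}\label{generic}
Let $W\subset V$ be a nonzero subspace. There is a strictly convex norm on $W$
with the following property. If a curve $w\colon[0,\ell]\to W$ is minimal among
the curves in $W$, and its length exceeds $\|w(\ell)\|$, then its image spans
$W$.
\end{lemma}

\begin{proof}
Let $q:=\dim W$, and fix integers $N>q^2+2q$ and $m\ge(N+1)/2$. For a
homogeneous polynomial $Q$ of degree $2m$ on $W^*$ put
$$H(p):=\tfrac12|p|^2+Q(p)/|p|^{2m-2}\qquad(p\ne0).$$
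If $Q$ is small, the Hessian of $H$ is positive definite. Then $\sqrt{2H}$ is
dual to a strictly convex norm on $W$ that is smooth away from $0$. The
derivative $p$ of this norm at a unit vector $u$ satisfies $p(u)=1$,
$H(p)=\frac12$ and $DH(p)=u$.

\head{Choice of $Q$.} Consider the open set of quadruples $(Q,p,J,\nu)$, where
$p\in W^*\setminus\{0\}$, $J\colon W\to W^*$ is linear, $\nu\in W^*$, and
neither $\nu$ nor $\xi:=J\,DH(p)$ lies in $\R p$. Let $p(t)$ solve
$\dot p=J\,DH(p)$ with $p(0)=p$, and define
$$F_k:=\frac{d^k}{dt^k}\Big|_{t=0}\nu\big(DH(p(t))\big),\qquad k=1,\dots,N.$$
Then $F_k$ is the sum of $D^{k+1}H(p)(\nu,\xi,\dots,\xi)$ and terms involving
only derivatives of $H$ of order at most $k$.

Choose linear forms $\alpha,\beta$ on $W^*$ with $\alpha(p)\neq0$, $\beta(p)=0$
and $\beta(\nu)\beta(\xi)\ne0$. Varying $Q$ in the direction
$\alpha^{2m-k-1}\beta^{k+1}$ fixes the $k$-jet of $H$ at $p$. So it leaves
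$F_1,\dots,F_{k-1}$ unchanged, and it changes $F_k$ at a nonzero rate. Hence
$(F_1,\dots,F_N)$ is a submersion.

Its zero set has codimension $N$, which exceeds the number of variables in
$(p,J,\nu)$. The projection of this set to the space of polynomials therefore
has measure zero. We fix a small $Q$ outside this projection.

\head{Minimal curves.} Let $w$ be as in the lemma, parametrized by arclength,
and let $P$ be the span of its image. Let $p(t)$ be the derivative of the norm
at $\dot w(t)$. We adapt the usual proof that minimizers of step two are normal
(\cite{abb}).

For $b\in W$ put $P':=P+\R b$, so that $[P',P']=[P,P']$. Vary $w$ by Lipschitz
maps $\phi\colon[0,\ell]\to P'$ that vanish at both ends. The central part of
the value stays in $[P',P']$, and its derivative is
$\phi\mapsto\int[w,\dot\phi]\,dt$. This derivative is onto $[P',P']$. Indeed,
if a linear form $\zeta$ annihilates its image, then for each $v\in P'$ the
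function $\zeta([w(t),v])$ is constant, hence zero.

So there is a Lagrange multiplier $\zeta$ with
$\int p(\dot\phi)\,dt=\int\zeta([w,\dot\phi])\,dt$ for all $\phi$. Thus
$p(t)(b)-\zeta([w(t),b])$ is constant almost everywhere. Letting $b$ run through
a basis, we get $p(t)=p_0+Jw(t)$ for a linear map $J$. In particular $p$ is a
smooth solution of $\dot p=J\,DH(p)$.

As $w$ is not a straight segment, $\dot p\ne0$ at some time. There
$\dot p\notin\R p$, since $\dot p(\dot w)=\frac d{dt}H(p)=0$ and $p(\dot w)=1$.
If $P\neq W$, choose $\nu\ne0$ annihilating $P$. Then $\nu\notin\R p$ for the
same reason, and $\nu(DH(p(t)))=\nu(\dot w(t))$ vanishes identically. This
contradicts the choice of $Q$.
\end{proof}

To pass from this norm to rational norms we use compactness.

\begin{lemma}\label{limit}
Let $\|\cdot\|_j\to\|\cdot\|_\infty$ be norms on $V$, and let
$[\,,\,]_j\to[\,,\,]_\infty$ be skew bilinear maps $V\times V\to Z$ with
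$[V,V]_\infty=Z$. Suppose that $\ga_j\colon[0,1]\to V$ is minimal and has unit
speed for the $j$-th norm and bracket. Then a subsequence converges uniformly
to a curve that is minimal and has length $1$ for the limit data.
\end{lemma}

\begin{proof}
A subsequence converges uniformly to a curve $\ga$ of length at most $1$. The
derivatives converge weakly, so the values $x_j$ of $\ga_j$ converge to the
value $x$ of $\ga$.

Suppose that, for the limit data, some curve of length less than $1$ has value
$x$. Its value for the $j$-th bracket differs from $x_j$ by $o(1)$. Fix pairs
of vectors whose limit brackets form a basis of $Z$. By appending a short
segment and commutators of small multiples of these pairs, we can correct the
value at cost $o(1)$. For large $j$ this contradicts the minimality of $\ga_j$.
\end{proof}

\begin{proposition}\label{some}
If $Z\ne0$, then $D_S(n)\ge c\sqrt n$ for some generating set $S$ and some
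$c>0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{generic} to $W=V$, and approximate the resulting norm by
rational norms $\|\cdot\|_j$. For large $j$, every minimal curve with value in
$Z\setminus\{0\}$ spans $V$. Otherwise we could rescale counterexamples to
length $1$ and apply Lemma \ref{limit}. The limit would be a closed minimal
curve of length $1$ contained in a hyperplane, which is impossible.

For such a $j$ take $S$ from Lemma \ref{realize}. By part 1 of that lemma,
optimal words over $\bar S_V$ give minimal curves. So Proposition \ref{lower}
applies.
\end{proof}

\section{Norms with a crease}\label{seccrease}

The aim of this section is the following result.

\begin{proposition}\label{escape}
Suppose that $Z\ne0$ and that $[W,W]=Z$ for some hyperplane $W\subset V$. Then
there is a rational norm on $V$ with the following property. For every $r>0$
there is an $R$ such that every $x$ with $d(x)\ge R$ admits a $v\in V$ with
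$$\|v\|\le3r\qquad\mbox{and}\qquad d(x*v)\ge d(x)+r/2 .$$
\end{proposition}

We first compute the derivative of $d$. Part 1 of the next lemma is an
elementary case of Pontryagin's maximum principle, and $\zeta$ is the conserved
central momentum.

\begin{lemma}\label{momentum}
Let the norm be rational, and let $d$ be differentiable at $x\ne0$. Let
$\ga\colon[0,\ell]\to V$ be a minimal polygon of unit speed with value $x$.
Define the linear form $q(y):=\frac d{d\ep}\big|_{\ep=0}d(x*\ep y)$ on $\g$,
put $\zeta:=q|_Z$, and set
$$p_t(v):=q(v)+\zeta\big([\ga(t)-x_V,v]\big)\qquad(v\in V).$$
\begin{enumerate}
\item We have $|p_t(v)|\le\|v\|$ for all $t$ and $v$, and $p_t(\dot\ga(t))=1$
away from the corners. In particular $|\zeta([\ga(t),v])|\le2\|v\|$.
\item If $\Lambda(\ga)$ denotes the length of the loop
$\beta(t):=\ga(t)-\frac t\ell x_V$, then $q(x_V)\ge\ell-2\Lambda(\ga)$.
\end{enumerate}
\end{lemma}

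\begin{proof}
1. Inserting the segment $\ep v$ at time $t$ gives a curve of length
$\ell+\ep\|v\|$ and value $x*\ep\big(v+[\ga(t)-x_V,v]\big)$. Hence
$p_t(v)\le\|v\|$, and the same holds for $-v$. For $v=-\dot\ga(t)$ we reach the
same value by shortening an edge by $\ep$. Hence $p_t(\dot\ga(t))\ge1$. The last
estimate follows from $\zeta([\ga(t),v])=p_t(v)-p_0(v)$.

2. Since $\beta$ is closed, $\|\beta(t)\|\le\Lambda(\ga)/2$. By part 1,
$$|p_t(x_V)-q(x_V)|=|\zeta([\ga(\ell),\beta(t)])|\le\Lambda(\ga).$$
Therefore
$$\ell=\int_0^\ell p_t(\dot\ga)\,dt
 =\frac1\ell\int_0^\ell p_t(x_V)\,dt+\int_0^\ell p_t(\dot\beta)\,dt
 \le q(x_V)+2\Lambda(\ga).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{escape}]
The condition $[W,W]=Z$ is open, so we may assume that $W$ is rational. Give
$W$ the norm of Lemma \ref{generic} and choose a rational vector
$e_0\in V\setminus W$.

For each integer $j\ge1$ identify $W\oplus\R$ with $V$ by
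$(w,\tau)\mapsto w+\tau e_0/j$, and write $e:=(0,1)$. In these coordinates the
bracket becomes
$$[w,w']_j=[w,w'],\qquad [e,w]_j=\tfrac1j[e_0,w].$$
In the limit $j\to\infty$ the vector $e$ is central. Put
$$N(a,b):=\sqrt{a^2+b^2}+b,\qquad \|(w,\tau)\|_\infty:=N(\|w\|,|\tau|).$$
This norm is strictly convex, being the sum of a strictly convex norm and a
seminorm. Approximate $\sqrt{\|w\|^2+\tau^2}$ by rational norms that are even
in $\tau$, and add $|\tau|$ to each of them. We obtain rational norms
$\|\cdot\|_j\to\|\cdot\|_\infty$ with
\begin{equation}\label{crease}
\|(w,\tau)\|_j\ge\|(w,0)\|_j+|\tau| .
\end{equation}
Let $d_j$ be the corresponding distance function. We will show that every
sufficiently large $j$ works. Note that $\|e\|_j\le3$ for large $j$.

\head{Step 1: nearly straight curves.} There is an $\eta>0$ such that, for all
large $j$,
\begin{equation}\label{radial}
q(x_V)\ge\tfrac12\|x_V\|_j
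\end{equation}
at every point of differentiability with $d_j(x)<(1+\eta)\|x_V\|_j$.

By Lemma \ref{momentum} it suffices to show $\Lambda(\ga)\le\ell/4$ for the
minimal polygons to these points. If no $\eta$ works, then after rescaling we
get a subsequence of unit speed curves $\ga_j\colon[0,1]\to V$ with
$\Lambda(\ga_j)>1/4$ and $\ga_j(1)\to a$, where $\|a\|_\infty=1$. Take a linear
form $f\le\|\cdot\|_\infty$ with $f(a)=1$. Then $f(\dot\ga_j)\le1+o(1)$ and
$\int f(\dot\ga_j)\,dt\to1$, so $f(\dot\ga_j)\to1$ in measure. By strict
convexity $\dot\ga_j\to a$ in measure. Hence $\Lambda(\ga_j)\to0$, a
contradiction.

\head{Step 2: the other curves.} Write $\tau(x)$ for the $e$-coordinate of
$x_V$. For all large $j$ we have
\begin{equation}\label{transverse}
\operatorname{sign}(\tau(x))\,q(e)\ge\tfrac12
\end{equation}
at every point of differentiability with $d_j(x)>(1+\eta/2)\|x_V\|_j$ and
$\tau(x)\ne0$.

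Suppose that there are counterexamples $x_j$ for infinitely many $j$. Dilations
do not change $q|_V$, so we may assume $d_j(x_j)=1$. Let $\ga_j$, $q_j$,
$\zeta_j$ and $p_{j,t}$ be as in Lemma \ref{momentum}. By Lemma \ref{limit} we
may assume that $\ga_j$ converges to a minimal curve $\ga=(w,\tau)$ of length
$1$. It satisfies $\|\ga(1)\|_\infty<1$.

Let $L$ be the length of $w$. By convexity of $N$ we have
$N(L,|\tau(1)|)\le1$. Conversely, take any curve in $W$ with the same value as
$w$, say of length $L'$. Traverse it at constant speed and combine it with a
linear $\tau$-component. As $e$ is central in the limit, this gives a competitor
for $\ga$, so $N(L',|\tau(1)|)\ge1$. Now $N$ is strictly increasing in its first
argument. Therefore $w$ is minimal in $W$, $N(L,|\tau(1)|)=1$, and
$L>\|w(1)\|$. By Lemma \ref{generic}, the curve $w$ spans $W$.

It follows that the $\zeta_j$ are bounded. Otherwise we divide the inequality
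$|\zeta_j([\ga_j(t),v]_j)|\le2\|v\|_j$ by $|\zeta_j|$ and pass to a limit. This
gives a nonzero form on $Z$ that annihilates $[w(t),W]$ for all $t$, and hence
annihilates $[W,W]=Z$.

Since $[\,\cdot\,,e]_j\to0$, we conclude that $p_{j,t}(e)-q_j(e)\to0$ uniformly
in $t$. Some edge of $\ga_j$ has a velocity $u=(w',\tau')$ for which $\tau'$ has
the sign of $\tau(x_j)$. On this edge Lemma \ref{momentum} and (\ref{crease})
give
$$\tau'p_{j,t}(e)=\|u\|_j-p_{j,t}(w')\ge\|u\|_j-\|(w',0)\|_j\ge|\tau'| .$$
Thus $\operatorname{sign}(\tau(x_j))\,q_j(e)\ge1-o(1)$, a contradiction.

\head{Step 3: integration.} Fix a large $j$ and drop it from the notation. We
use that $d$ is continuous, differentiable almost everywhere, and Lipschitz
along every line $\rho\mapsto x*\rho v$ with $v\in V$.

Suppose first that $0<d(x)\le(1+3\eta/4)\|x_V\|$. For $x'$ near $x$, the ray
$\rho\mapsto x'*(\rho x'_V/\|x'_V\|)$ stays in the region of Step 1. By Fubini's
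theorem, for almost every $x'$ the function $d$ is differentiable at almost
every point of this ray. Integrate (\ref{radial}) over $0\le\rho\le r$ and let
$x'\to x$. This proves the claim with $v=rx_V/\|x_V\|$.

Now suppose that $d(x)>(1+3\eta/4)\|x_V\|$. Choose $\sigma=\pm1$ with
$\sigma\tau(x)\ge0$, and take $x'$ near $x$ with $\sigma\tau(x')>0$. Along the
segment $x'*\rho\sigma e$, $0\le\rho\le r$, both $d$ and the norm of the
$V$-component change by at most $3r$. So if $d(x)\ge R$, with $R$ large in terms
of $r$ and $\eta$, the segment stays in the region of Step 2. Integrating
(\ref{transverse}) in the same way proves the claim with $v=r\sigma e$.
\end{proof}

\section{Main theorem}

We can now put the pieces together. We write $D_S(n)\asymp\sqrt n$ if
$D_S(n)/\sqrt n$ stays between two positive constants.

\begin{theorem}\label{main}
Let $\Ga$ be an infinite, finitely generated nilpotent group of class at most
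two, with Malcev Lie algebra $V\oplus Z$, where $Z=[V,V]$.
\begin{description}
\item[\rm(1)] If $Z=0$, then $D_S$ is bounded for every generating set $S$.
\item[\rm(2)] If $Z\ne0$ and $[W,W]=Z$ for some hyperplane $W\subset V$, then
$\Ga$ has generating sets $S$ and $S'$ such that $D_S$ is bounded and
$D_{S'}(n)\asymp\sqrt n$.
\item[\rm(3)] If $[W,W]\neq Z$ for every hyperplane $W\subset V$, then
$D_S(n)\asymp\sqrt n$ for every generating set $S$.
\end{description}
\end{theorem}

Case (1) is the known virtually abelian case and is included for completeness.

\begin{proof}
All upper bounds of order $\sqrt n$ are given by Proposition \ref{upper}.

In case (3) we have $Z\neq0$. Only finitely many proper subspaces $P\subset V$
are spanned by subsets of $\bar S_V$, and for each of them $[P,P]\ne Z$. If
$z\in Z$ lies in none of the spaces $[P,P]$, then the letters of every word over
$\bar S_V$ with value $z$ span $V$. So Proposition \ref{lower} applies.

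In case (2), Proposition \ref{some} provides $S'$. Take the norm of Proposition
\ref{escape} and choose $m$ and $S$ by Lemma \ref{realize}. Let $r$ be large.
For all but finitely many $g\in\Ga$ we get a $v\in V$ with $\|v\|\le3r$ and
$d(\bar g*v)\ge d(\bar g)+r/2$. By cocompactness there is an $h\in\Ga$ with
$d(v^{-1}*\bar h)\le C$. Then
$$l_S(h)\le 3r/m+C\qquad\mbox{and}\qquad l_S(gh)\ge l_S(g)+r/(2m)-C,$$
where $C$ depends neither on $g$ nor on $r$. Fixing $r>2mC$, we see that $D_S$
is bounded.

In case (1), $d_{\bar S}$ is a norm on $V$. The same argument applies with $v$ a
positive multiple of $\bar g$.
\end{proof}

\section{Examples}

Identify $Z^*$ with a subspace of $\Lambda^2V^*$ by
$\zeta\mapsto\zeta\circ[\,,\,]$. A 2-form vanishes on the hyperplane $\ker\chi$
if and only if it is divisible by $\chi$. So $\Ga$ belongs to case (3) exactly
when
\begin{quote}
for every nonzero $\chi\in V^*$ there is a $\chi'\in V^*$ with
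$0\ne\chi\wedge\chi'\in Z^*$.
\end{quote}
This is easy to check in the standard examples.

\begin{corollary}\leavevmode
\begin{enumerate}
\item The free nilpotent groups of class two and rank at least two satisfy
$D_S(n)\asymp\sqrt n$ for every generating set $S$.
\item The lattices in the Heisenberg groups of dimension at least five have
generating sets of bounded depth.
\item So does every direct product of two infinite, finitely generated
nilpotent groups of class at most two.
\end{enumerate}
\end{corollary}

\begin{proof}
For the free groups, $Z^*=\Lambda^2V^*$. For the Heisenberg groups, $Z^*$ is
spanned by a form of rank at least four, which is not decomposable.

For a product, take $\chi=\chi_1+\chi_2$ with both components nonzero. If
$\chi\wedge\chi'\in Z^*$, then its mixed part
$\chi_1\wedge\chi_2'+\chi_2\wedge\chi_1'$ vanishes. This forces
$\chi'\in\R\chi$.
\end{proof}

\head{Remark.} A Lie algebra of step two is isomorphic to its associated graded
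algebra, which is a quasi-isometry invariant by Pansu's theorem \cite{pansu}. So
among the groups considered here, each of the three cases of Theorem \ref{main}
is invariant under quasi-isometry. This holds although, in case (2), the depth
is not even stable under a change of generators.
\medskip

Our proofs use class two in an essential way: the value (\ref{value}) has to be
affine in the exponents of each single letter. We do not know what replaces this
in general.

\begin{openproblem}
Let $\Ga$ be a finitely generated nilpotent group of class at least three. Is
$D_S$ unbounded for every $S$ if and only if $\Ga/[\Ga,[\Ga,\Ga]]$ belongs to
case {\rm(3)}?
\end{openproblem}

\end{document}
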